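\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Kl}{\mathcal{K}l}
\newcommand{\beh}{\mathsf{beh}}

\begin{document}

\title[Weak bisimulation via a single quotient]{Weak bisimulation for coalgebras over order enriched monads via a single quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, weak bisimulation, saturation, ordered saturation monad, kernel pair}

\begin{abstract}
Brengos proved that for a coalgebra over an ordered saturation monad the greatest weak bisimulation is the greatest strong bisimulation on the saturated coalgebra. His proof builds unions and composites of weak bisimulations, and needs monotonic cotupling and weak lax preservation of pullbacks to do so. We give a short proof which takes one quotient of the state space and builds neither unions nor composites. Of the two hypotheses it retains only a consequence of the second, namely weak preservation of kernel pairs. We derive the weak coinduction principle under the same assumption. Two examples show that the resulting theorem is strictly more general and that its remaining hypothesis cannot be omitted.
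\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:introduction}

Milner's weak bisimilarity \cite{Milner} compares transition systems while disregarding their silent moves. It has two standard descriptions. In the first, each single step of one state has to be answered by a weak step of the other, that is, by a step padded with silent moves. In the second, one saturates the system by adding all weak steps as transitions, and then takes strong bisimilarity. The first description is the convenient one for checking that two states are equivalent. The second gives access to the theory of strong bisimulation and, in particular, to final semantics.

Brengos studied the two descriptions coalgebraically, first for ordered functors \cite{Brengos12} and then for \emph{ordered saturation monads} \cite{Brengos15}. For such a monad $T$, the saturation $\alpha^{*}$ of a coalgebra $\alpha:X\to TX$ is its reflexive and transitive closure in the Kleisli category. The central result of \cite{Brengos15} is the comparison of the two descriptions \cite[Theorem~6.8]{Brengos15}. It says that the greatest weak bisimulation on $\alpha$ equals the greatest strong bisimulation on $\alpha^{*}$, provided that
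\begin{itemize}
\item[(A)] arbitrary cotupling in the Kleisli category of $T$ is monotonic, and
\item[(B)] $T$ weakly lax preserves pullbacks.
\end{itemize}
Related work \cite{Brengos14,BMP,GonPat} defines weak bisimulation through kernels of maps, so this comparison is not needed there. Tsampas \emph{et al.}\ \cite{Tsampas} adopt the second description and refer to \cite{Brengos15} for its agreement with the first. We know of no proof of the theorem other than the original one.

That proof consists of the following steps.
\begin{enumerate}
\item[(i)] Weak bisimulations are closed under unions. This uses a coproduct of coalgebras, condition (A) and a section of a surjection \cite[Lemma~6.6]{Brengos15}.
\item[(ii)] Weak bisimulations are closed under composition. This uses a pullback, a lax mediating map supplied by (B) and another section \cite[Lemma~6.6]{Brengos15}.
\item[(iii)] Hence there is a greatest weak bisimulation, and it is an equivalence relation \cite[Lemma~6.7]{Brengos15}.
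\item[(iv)] A weak bisimulation which is an equivalence relation is a strong bisimulation on $\alpha^{*}$ \cite[Lemma~6.4]{Brengos15}. In the other direction, symmetric strong bisimulations on $\alpha^{*}$ are weak bisimulations \cite[Lemma~6.3]{Brengos15}.
\end{enumerate}

Our purpose is to show that steps (i)--(iii) can be deleted. The calculation behind step (iv) takes place in the quotient by the given relation $R$, but it works just as well in any quotient which identifies the pairs in $R$. We therefore identify the pairs of all bisimulations of both kinds at once. The transitivity established in (i)--(iii) is replaced by the fact that the kernel of a map is an equivalence relation. Existence of the two greatest bisimulations, their transitivity and their equality then come out of a single argument. Condition (A) is not used, and (B) is reduced to weak preservation of kernel pairs.

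The ingredients have earlier sources. The chain of inequalities (\ref{eq:chain}) below and the subsequent use of the swap map are taken from the proof of \cite[Lemma~6.4]{Brengos15}. Generating a congruence from a family of relations goes back to Aczel and Mendler \cite{AczMen}. The role of kernel pairs in passing from congruences to bisimulations is explained in \cite{GummSch05,Staton}. Our contribution is the observation that this order of argument makes the closure properties, and the hypotheses supporting them, unnecessary. No result from these papers is assumed in the proof.

Section~\ref{section:basics} collects the definitions. Section~\ref{section:weak_bisimulation} contains the theorem and its entire proof. In Section~\ref{section:final} we deduce weak coinduction. Section~\ref{section:examples} examines the remaining hypothesis on two examples, and Section~\ref{section:summary} concludes.

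\section{Basic notions and properties}\label{section:basics}

Throughout, $(T,\mu,\eta)$ is a monad on $\Set$. The projections of a relation $R\subseteq X\times X$ are denoted by $\pi_1,\pi_2:R\to X$.

\subsection{Coalgebras and strong bisimulation}
A \emph{coalgebra} is a map $\alpha:X\to TX$. A map $f:X\to Y$ is a \emph{homomorphism} from $\alpha$ to $\beta:Y\to TY$ if $Tf\circ\alpha=\beta\circ f$. A relation $R\subseteq X\times X$ is a \emph{strong bisimulation} on $\alpha$ \cite{AczMen} if there is a map $\gamma:R\to TR$, called a \emph{witness}, such that
\[
\alpha\circ\pi_1=T\pi_1\circ\gamma\quad\text{and}\quad T\pi_2\circ\gamma=\alpha\circ\pi_2 .
\]

\subsection{Ordered saturation monads}
The Kleisli category $\Kl(T)$ has sets as objects and maps $X\to TY$ as morphisms from $X$ to $Y$. Its composition is $g\cdot f=\mu\circ Tg\circ f$, and its identities are $1=\eta$. It is \emph{order enriched} if its hom-sets are partially ordered and composition is monotonic in both arguments. For a map $f$ of sets put $f^{\sharp}=\eta\circ f$. Then $g\cdot f^{\sharp}=g\circ f$ and $f^{\sharp}\cdot g=Tf\circ g$. Thus an inequality between Kleisli morphisms may be precomposed with any map and postcomposed with any map of the form $Tf$.

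\begin{defi}[{\cite[Section~5]{Brengos15}}]
The monad $T$ is an \emph{ordered saturation monad} if $\Kl(T)$ is order enriched and every coalgebra $\alpha:X\to TX$ has a \emph{saturation} $\alpha^{*}:X\to TX$, subject to the following conditions.
\begin{itemize}
\item[(S1)] $\alpha^{*}$ is the least $\beta$ such that $1\leqslant\beta$, $\alpha\leqslant\beta$ and $\beta\cdot\beta\leqslant\beta$.
\item[(S2)] For all $f:X\to Y$, $\beta:Y\to TY$ and $\Box\in\{\leqslant,\geqslant\}$,
\[
Tf\circ\alpha\mathrel{\Box}\beta\circ f\quad\text{implies}\quad Tf\circ\alpha^{*}\mathrel{\Box}\beta^{*}\circ f .
\]
\end{itemize}
\end{defi}

By (S1) we have $\alpha^{**}=\alpha^{*}$, since $\alpha^{*}$ is reflexive and transitive and is evidently the least morphism above itself.

\begin{defi}[{\cite[Definition~6.1]{Brengos15}}]
A symmetric relation $R\subseteq X\times X$ is a \emph{weak bisimulation} on $\alpha:X\to TX$ if there is a witness $\gamma:R\to TR$ such that
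\begin{equation}\label{eq:weak}
\alpha\circ\pi_1\leqslant T\pi_1\circ\gamma\quad\text{and}\quad T\pi_2\circ\gamma\leqslant\alpha^{*}\circ\pi_2 .
\end{equation}
\end{defi}

For labelled transition systems $\alpha^{*}$ consists of the weak steps, and (\ref{eq:weak}) is the first of the two descriptions recalled in the introduction \cite[Example~6.2]{Brengos15}.

\subsection{Kernel pairs and pullbacks}\label{subsection:kernel}
The \emph{kernel} of $p:X\to Y$ is the equivalence relation $\ker p=\{(x,y)\mid p(x)=p(y)\}$. We say that $T$ \emph{weakly preserves kernel pairs} if for every such $p$ and all $q_1,q_2:W\to TX$ with $Tp\circ q_1=Tp\circ q_2$ there is $\xi:W\to T(\ker p)$ with $T\pi_1\circ\xi=q_1$ and $T\pi_2\circ\xi=q_2$.

For the sake of comparison we also spell out the hypotheses of \cite{Brengos15}. Condition (A) says that $f_i\leqslant g_i$ for all $i$ implies $[\{f_i\}]\leqslant[\{g_i\}]$ for the cotuples in $\Kl(T)$. Condition (B) has two clauses, both required for every pullback $(P,p_1,p_2)$ of maps $f:A\to C$ and $g:B\to C$:
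\begin{itemize}
\item[(B1)] $(TP,Tp_1,Tp_2)$ is a weak pullback of $Tf$ and $Tg$;
\item[(B2)] whenever $q_1:W\to TA$ and $q_2:W\to TB$ satisfy $Tf\circ q_1\leqslant Tg\circ q_2$, there is $\xi:W\to TP$ with $q_1\leqslant Tp_1\circ\xi$ and $Tp_2\circ\xi\leqslant q_2$.
\end{itemize}
Weak preservation of kernel pairs is the special case $f=g$ of (B1).

\section{Weak bisimulation as strong bisimulation on the saturation}\label{section:weak_bisimulation}

We now state and prove the main result.

\begin{thm}\label{theorem:main}
Let $T$ be an ordered saturation monad on $\Set$ which weakly preserves kernel pairs, and let $\alpha:X\to TX$. Then there is an equivalence relation $\approx_{*}$ on $X$ which is both the greatest weak bisimulation on $\alpha$ and the greatest strong bisimulation on $\alpha^{*}$.
\end{thm}

\begin{proof}
Let $E$ be the equivalence relation generated by all weak bisimulations on $\alpha$ together with all strong bisimulations on $\alpha^{*}$. It suffices to show that $E$ is a strong bisimulation on $\alpha^{*}$. Indeed, since $E$ is symmetric and $\alpha\leqslant\alpha^{*}$, the same witness then makes $E$ a weak bisimulation on $\alpha$, and $E$ contains every bisimulation of either kind.

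Let $p:X\to X/E$ be the quotient map and put $h=Tp\circ\alpha^{*}$. Consider one of the generating relations $R$, with witness $\gamma$. As $R\subseteq E$, its projections satisfy $p\circ\pi_1=p\circ\pi_2$. If $R$ is a strong bisimulation on $\alpha^{*}$, then
\[
h\circ\pi_1=T(p\circ\pi_1)\circ\gamma=T(p\circ\pi_2)\circ\gamma=h\circ\pi_2 .
\]
If $R$ is a weak bisimulation on $\alpha$, we apply (S2) to the two inequalities (\ref{eq:weak}). This gives $\alpha^{*}\circ\pi_1\leqslant T\pi_1\circ\gamma^{*}$ and $T\pi_2\circ\gamma^{*}\leqslant\alpha^{**}\circ\pi_2=\alpha^{*}\circ\pi_2$, whence
\begin{equation}\label{eq:chain}
h\circ\pi_1\leqslant T(p\circ\pi_1)\circ\gamma^{*}=T(p\circ\pi_2)\circ\gamma^{*}\leqslant h\circ\pi_2 .
\end{equation}
Precomposition with the swap $R\to R$, $(x,y)\mapsto(y,x)$, yields the opposite inequality, so again $h\circ\pi_1=h\circ\pi_2$.

The equivalence relation $\ker h$ thus contains every generating relation, and so $E\subseteq\ker h$. For the projections of $E=\ker p$ this means that
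\[
Tp\circ(\alpha^{*}\circ\pi_1)=Tp\circ(\alpha^{*}\circ\pi_2).
\]
Weak preservation of kernel pairs now provides $\xi:E\to TE$ with $T\pi_i\circ\xi=\alpha^{*}\circ\pi_i$ for $i=1,2$. Hence $E$ is a strong bisimulation on $\alpha^{*}$.
\end{proof}

Since (B) includes weak preservation of kernel pairs, the original theorem is a special case.

\begin{cor}[{\cite[Theorem~6.8]{Brengos15}}]
If an ordered saturation monad $T$ on $\Set$ satisfies \textup{(A)} and \textup{(B)}, then the greatest weak bisimulation on any $\alpha:X\to TX$ exists and equals the greatest strong bisimulation on $\alpha^{*}$. \qed
\end{cor}

\begin{rem}
The hypothesis on kernel pairs enters only in the last step of the proof. The inclusion $E\subseteq\ker h$ holds without it, and gives a coalgebra $\beta$ on $X/E$ with $Tp\circ\alpha^{*}=\beta\circ p$. So for \emph{every} ordered saturation monad on $\Set$, weakly bisimilar states of $\alpha$ are identified by a homomorphism out of $\alpha^{*}$.
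\end{rem}

\section{Weak coinduction via final semantics}\label{section:final}

In this section $T$ is as in Theorem~\ref{theorem:main} and has a final coalgebra $\zeta:Z\to TZ$. We write $\beh_{\alpha}$ for the unique homomorphism from $\alpha$ to $\zeta$. The following result is \cite[Theorem~6.10]{Brengos15} under our weaker hypothesis. Its derivation from the comparison theorem is the usual one \cite{Rutten,Brengos15}, and we include it for completeness.

\begin{thm}
For every $\alpha:X\to TX$ we have $\beh_{\alpha^{*}}=\beh_{\zeta^{*}}\circ\beh_{\alpha}$, and the kernel of this map is $\approx_{*}$.
\end{thm}

\begin{proof}
By both instances of (S2), the map $\beh_{\alpha}$ is a homomorphism from $\alpha^{*}$ to $\zeta^{*}$. The stated identity follows by finality.

Put $b=\beh_{\alpha^{*}}$, and let $\xi$ witness that $\approx_{*}$ is a strong bisimulation on $\alpha^{*}$. Then $b\circ\pi_1$ and $b\circ\pi_2$ are homomorphisms from $\xi$ to $\zeta$, so they are equal. Thus ${\approx_{*}}\subseteq\ker b$. Conversely, the projections of $\ker b$ satisfy
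\[
Tb\circ\alpha^{*}\circ\pi_1=\zeta\circ b\circ\pi_1=\zeta\circ b\circ\pi_2=Tb\circ\alpha^{*}\circ\pi_2 .
\]
By weak preservation of kernel pairs $\ker b$ is a strong bisimulation on $\alpha^{*}$, and so it is contained in $\approx_{*}$.
\end{proof}

\section{The hypothesis on kernel pairs}\label{section:examples}

Nothing above depends on this section. Its first example satisfies the hypothesis of Theorem~\ref{theorem:main} but not condition (B). Its second example shows that the hypothesis cannot be dropped, even in the presence of (A) and (B2).

\subsection{Monotone neighbourhood systems}
The functor below and its behaviour on pullbacks have been studied before, see \cite{HanKup} and, for related finitary functors, \cite{GummFreese}. Its saturation is the iteration of game logic \cite{Parikh}. We verify the facts we need directly.

\begin{exa}
Let $\mathcal{N}X$ be the set of upward closed families of subsets of $X$, and put $\mathcal{N}f(\mathcal{A})=\{V\mid f^{-1}V\in\mathcal{A}\}$. A map $g:X\to\mathcal{N}Y$ amounts to a monotonic map $\widehat{g}:\mathcal{P}Y\to\mathcal{P}X$, given by $\widehat{g}(V)=\{x\mid V\in g(x)\}$. The functor $\mathcal{N}$ is a monad with $\widehat{g\cdot f}=\widehat{f}\circ\widehat{g}$ and $\widehat{f^{\sharp}}=f^{-1}$, and pointwise inclusion makes $\Kl(\mathcal{N})$ order enriched.

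\emph{Saturation.} Call a set $U$ \emph{$\alpha$-closed} if $\widehat{\alpha}(U)\subseteq U$. Let $\widehat{\alpha^{*}}(U)$ be the least $\alpha$-closed superset of $U$. This is the least closure operator above $\widehat{\alpha}$, which is (S1).

For (S2), suppose first that $\widehat{\alpha}\circ f^{-1}\leqslant f^{-1}\circ\widehat{\beta}$. Then preimages of $\beta$-closed sets are $\alpha$-closed, so $\widehat{\alpha^{*}}\circ f^{-1}\leqslant f^{-1}\circ\widehat{\beta^{*}}$. Suppose next that $\widehat{\alpha}\circ f^{-1}\geqslant f^{-1}\circ\widehat{\beta}$. Given $V$, put $U=\widehat{\alpha^{*}}(f^{-1}V)$ and let $V'$ be the largest set with $f^{-1}V'\subseteq U$. Then $V\subseteq V'$. Moreover $V'$ is $\beta$-closed, because
\[
f^{-1}\widehat{\beta}(V')\subseteq\widehat{\alpha}(f^{-1}V')\subseteq\widehat{\alpha}(U)\subseteq U .
\]
Hence $f^{-1}\widehat{\beta^{*}}(V)\subseteq f^{-1}V'\subseteq U$, as required.

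\emph{Kernel pairs.} Assume $\mathcal{N}p(\mathcal{A}_1)=\mathcal{N}p(\mathcal{A}_2)$, so that $\mathcal{A}_1$ and $\mathcal{A}_2$ contain the same unions of classes of $\ker p$. Let $\mathcal{C}\in\mathcal{N}(\ker p)$ be the upward closure of $\{\pi_i^{-1}U\mid U\in\mathcal{A}_i,\ i=1,2\}$. Clearly $\mathcal{A}_1\subseteq\mathcal{N}\pi_1(\mathcal{C})$. For the converse, let $\pi_i^{-1}U\subseteq\pi_1^{-1}V$ with $U\in\mathcal{A}_i$. If $i=1$ then $U\subseteq V$. If $i=2$ then $V$ contains $p^{-1}p(U)$, which lies in $\mathcal{A}_2$ and therefore in $\mathcal{A}_1$. In both cases $V\in\mathcal{A}_1$. So $\mathcal{N}\pi_1(\mathcal{C})=\mathcal{A}_1$, and symmetrically $\mathcal{N}\pi_2(\mathcal{C})=\mathcal{A}_2$. Thus Theorem~\ref{theorem:main} applies to $\mathcal{N}$.

\emph{Failure of} (B1). Let $f:\{a,b,c\}\to\{0,1\}$ send $a,b$ to $0$ and $c$ to $1$, and let $g:\{0\}\to\{0,1\}$ be the inclusion. Their pullback is $\{a,b\}$. The family $\mathcal{A}$ of subsets of $\{a,b,c\}$ with at least two elements satisfies $\mathcal{N}f(\mathcal{A})=\mathcal{N}g(\{\{0\}\})$. However, $\mathcal{A}$ contains $\{a,c\}$ and not $\{a\}$, so it is not the image of an element of $\mathcal{N}\{a,b\}$.
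\end{exa}

\subsection{Systems weighted in a non-distributive lattice}
Gumm and Schr\"oder \cite{GummSch01} showed that a failure of distributivity in a lattice of weights obstructs weak preservation of kernel pairs. We turn this obstruction into a counterexample for weak bisimulation.

\begin{exa}\label{example:lattice}
Let $L=\{\bot,a,b,c,\top\}$ be the five-element lattice in which $a,b,c$ are pairwise incomparable. Order $Q=\{0,1\}\times L$ componentwise, and put
\[
(i,l)(j,m)=(ij,\ im\vee jl),\qquad\text{where }1l=l\text{ and }0l=\bot .
\]
This product is associative and commutative, has the unit $(1,\bot)$ and distributes over arbitrary joins. We obtain a monad $TX=Q^{X}$, with $Tf(\phi)(y)=\bigvee_{f(x)=y}\phi(x)$, whose Kleisli category consists of $Q$-valued matrices ordered entrywise. Matrix composition preserves joins, so $\alpha^{*}=\bigvee_{n\geqslant0}\alpha^{n}$ satisfies (S1), and (S2) follows by induction on $n$. Condition (A) is clear, and (B2) holds with $\xi(w)(s,t)=q_2(w)(t)$.

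On $X=\{x,y,u,v\}$ define
\[
\alpha(x)(u)=\alpha(y)(u)=(0,a),\qquad\alpha(x)(v)=(0,b),\qquad\alpha(y)(v)=(0,c),
\]
and let all other entries be $(0,\bot)$. Then $\alpha^{*}=1\vee\alpha$. Let $R$ be the equivalence relation with classes $\{x,y\}$ and $\{u,v\}$, and put $\gamma(s,t)(s',t')=\alpha^{*}(t)(t')$. We have $T\pi_2\circ\gamma=\alpha^{*}\circ\pi_2$. For $s\in\{x,y\}$ and $s'\in\{u,v\}$, the entry of $T\pi_1(\gamma(s,t))$ at $s'$ is $(0,\top)$, because $a\vee b=a\vee c=\top$. These are the only $s,s'$ with $\alpha(s)(s')\neq(0,\bot)$, so $\alpha\circ\pi_1\leqslant T\pi_1\circ\gamma$. Hence $R$ is a weak bisimulation on $\alpha$.

Now suppose that a strong bisimulation $S$ on $\alpha^{*}$ contains $(x,y)$, and let $\phi\in Q^{S}$ be the value of its witness at this pair. For every $(v,t)\in S$ we get
\[
\phi(v,t)\leqslant\alpha^{*}(x)(v)\wedge\alpha^{*}(y)(t)=(0,b)\wedge\alpha^{*}(y)(t)=(0,\bot).
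\]
Therefore $T\pi_1(\phi)(v)=(0,\bot)\neq\alpha^{*}(x)(v)$, a contradiction. So $x$ and $y$ are weakly bisimilar in $\alpha$ but not strongly bisimilar in $\alpha^{*}$.
\end{exa}

\section{Summary and future work}\label{section:summary}

We have proved the comparison theorem of \cite{Brengos15} by passing to the quotient by all bisimulations of both kinds and applying weak preservation of kernel pairs once. The proof uses no coproducts of coalgebras, composites of relations, lax mediating maps or sections of surjections. It does not show that weak bisimulations are closed under unions or composition. Where these properties are wanted for their own sake, one should consult \cite[Lemma~6.6]{Brengos15}.

Example~\ref{example:lattice} shows that some assumption on $T$ is needed beyond the axioms of saturation. We have not shown that weak preservation of kernel pairs is necessary for each individual monad. It would be interesting to characterize the ordered saturation monads for which the two descriptions of weak bisimilarity agree.

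\end{document}
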